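\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ve}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title[Stability of internal solitary waves]{Nonlinear stability of solitary waves for Boussinesq-Full dispersion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the small supersonic solitary waves of the Hamiltonian Boussinesq-Full dispersion systems are orbitally and asymptotically stable in the energy space, provided that the longest linear waves are the fastest. The perturbation may depend on a periodic transverse variable, and its norm may be a fixed fraction of that of the wave. The estimates are uniform as the lower layer becomes infinitely deep, so they cover the Korteweg-de Vries, Intermediate Long Wave and Benjamin-Ono regimes together. The same result holds for all Hamiltonian $abcd$ systems of surface waves with $a,c<0$.
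\end{abstract}

\maketitle

\section{Introduction}

This paper studies the dynamics near solitary waves of two-way models for internal waves. Starting from the two-layer Euler equations with a rigid lid, Bona, Lannes and Saut \cite{BLS} derived the Boussinesq-Full dispersion (B-FD) systems
\begin{equation}\label{BFD}
\left\{\begin{array}{l}
(1-\mu b\Delta)\partial_t\zeta+\frac1\gamma\nabla\cdot\big((1-\mathcal B+\mathcal B^2+\mu a\Delta){\bf v}-\epsilon\zeta{\bf v}\big)=0,\\[4pt]
(1-\mu d\Delta)\partial_t{\bf v}+\nabla\big((1-\gamma)(1+\mu c\Delta)\zeta-\frac{\epsilon}{2\gamma}|{\bf v}|^2\big)=0,
\end{array}\right.
\end{equation}
where $\mathcal B=\gamma^{-1}\sqrt\mu\,|D|\coth(\sqrt{\mu_2}|D|)$. Here $\zeta$ is the displacement of the interface, ${\bf v}$ is a velocity, $\gamma\in(0,1)$ is the density ratio and $\epsilon$ measures the amplitude. The numbers $\sqrt\mu$ and $\sqrt{\mu_2}\in(0,\infty]$ are the scaled depths of the upper and lower layers. The modeling parameters satisfy $a+b+c+d=\frac13$. We consider the Hamiltonian case
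$$b=d>0,\qquad a\le0,\qquad c<0,$$
whose energy space is $H^1$.

Angulo Pava and Saut \cite{AS} constructed solitary waves of \eqref{BFD} by constrained minimization, for speeds below that of the long linear waves. They listed the stability of solitary waves, including transverse stability, as an open problem. Long time existence was then obtained in \cite{SX}, and the dynamics of solitary waves was studied numerically in \cite{DDS}.

The waves that correspond to small internal solitary waves of the Euler equations are slightly \emph{supersonic}. For them the variational approach to stability fails. The Hessian of the energy-momentum functional has opposite signs on right-going and left-going radiation, so it has infinitely many positive and negative directions. The same obstruction occurs for the $abcd$ systems of surface waves \cite{BCS1,BCS2}. For these and related Boussinesq systems, the stability results we know concern subsonic waves \cite{CNS,HSS}, the linearized problem \cite{PW}, or the zero solution \cite{KMPP}.

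This obstruction has been overcome for Fermi-Pasta-Ulam lattices \cite{FP,Mi}, for the Benney-Luke equation \cite{MPQ,MS}, and at the linear level for water waves \cite{PS}. Those proofs use exponential weights and the Korteweg-de Vries (KdV) limit. Exponential weights are not available when $\mu_2=\infty$, because the dispersion is then of Benjamin-Ono (BO) type and its symbol is not smooth. For the scalar KdV and BO equations, asymptotic stability is known from \cite{MM,MV} and \cite{KM,BKV}.

To state the results, take $\sqrt\mu$ as unit of length and put $\delta=\sqrt{\mu/\mu_2}\ge0$. After multiplying $\zeta$, ${\bf v}$ and $t$ by constants, \eqref{BFD} becomes
\begin{equation}\label{sys}
J\partial_t\eta+\nabla\cdot(Lu+\eta u)=0,\qquad J\partial_tu+\nabla\big(M\eta+\tfrac12|u|^2\big)=0 .
\end{equation}
The symbols are the following functions of $r=|\xi|$:
\begin{equation}\label{symb}
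J=1+br^2,\quad M=1-cr^2,\quad L=\frac{1-s(r)+s(r)^2-ar^2}{1-s(0)+s(0)^2},
\end{equation}
with $s(r)=\gamma^{-1}r\coth(r/\delta)$, and $s(r)=r/\gamma$ if $\delta=0$. The Hamiltonian $abcd$ systems are \eqref{sys} with the same $J,M$ and with $L=1-ar^2$. The phase speed is $V=\sqrt{LM}/J$, so $V(0)=1$, and the dispersion relation is $\Omega=rV$. Our hypothesis is that the long waves have the largest group speed:
\begin{equation}\tag{D}\label{D}
|\Omega'(r)|<1\ \text{ for } r>0,\qquad \lim_{r\to\infty}\Omega'(r)<1 .
\end{equation}
We pose \eqref{sys} for $(x,y)\in\R\times\T$, where $\T=\R/\ell\mathbb Z$ and $\ell>0$ is arbitrary. We write $U=(\eta,u)\in\R^3$.

\begin{teo}\label{main}
Let $\gamma\in(0,1)$, $b>0$, $a\le0$ and $c<0$, and assume that the symbols \eqref{symb} satisfy \eqref{D} for $\delta=0$. There are $\delta_0,\sigma_0,\nu_0,C>0$ such that the following holds for every $\delta\in[0,\delta_0]$.
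\begin{enumerate}
\item[(a)] For $1<\omega\le1+2\sigma_0$, system \eqref{sys} has an even solitary wave $\Phi^\omega(x-\omega t)$ whose amplitude is of order $\omega-1$.
\item[(b)] Let $1<\omega\le1+\sigma_0$, and let $U_0\in H^1(\R\times\T)$ satisfy
$$\nu:=\|U_0-\Phi^\omega\|_{H^1}/\|\Phi^\omega\|_{H^1}\le\nu_0 .$$
Then the solution with data $U_0$ is global, and for some $C^1$ function $\rho$,
$$\sup_{t\ge0}\|U(t)-\Phi^\omega(\cdot-\rho(t))\|_{H^1}\le C\|U_0-\Phi^\omega\|_{H^1}.$$
\item[(c)] There is $\omega_+$ with $|\omega_+-\omega|\le C\nu(\omega-1)$ such that, as $t\to+\infty$, $\dot\rho(t)\to\omega_+$ and
$$\|U(t)-\Phi^{\omega_+}(\cdot-\rho(t))\|_{H^1(\{x>(1+\omega)t/2\})}\to0 .$$
\end{enumerate}
\end{teo}

\begin{teo}\label{abcd}
Conclusions {\rm(a)--(c)} hold for every $abcd$ system with $b=d$, $a<0$, $c<0$ and $a+b+c+d>0$.
\end{teo}

\begin{remark}
We comment on the scope of these statements.
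\begin{enumerate}
\item The data are only of finite energy, and no spectral assumption or a priori bound is needed. Data with $u_2=0$ that do not depend on $y$ give the one-dimensional result. A channel with rigid side walls is obtained by reflection. The constants depend on $\ell$.
\item The constants do not depend on $\omega$ or $\delta$. The admissible size of the perturbation is therefore optimal up to the value of $\nu_0$, since a perturbation with $\nu=1$ can remove the wave.
\item After rescaling, $\Phi^\omega$ is close to a soliton of the KdV, Intermediate Long Wave (ILW) or BO equation, according as $(\omega-1)/\delta$ is small, of order one or large. The modeling regime of \eqref{BFD} has $\delta\to0$ and $\omega-1=O(\epsilon)$, so it is covered.
\item For each $\gamma$, condition \eqref{D} holds in the family $a+2b+c=\frac13$ when $b\ge2/\gamma^2$ and $|c|$ is small. For the systems of Theorem \ref{abcd} it always holds. Both facts are proved in Appendix A.
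\end{enumerate}
\end{remark}

To our knowledge these are the first nonlinear stability results for supersonic solitary waves of B-FD or $abcd$ systems, and the first for a two-way model with indefinite energy-momentum in the BO or ILW regime. Part (a) is a routine perturbation argument in the manner of \cite{FP}.

The proof of (b) and (c) has two ingredients. The first is a monotonicity formula for the energy of the perturbation. Such formulas go back to Martel and Merle \cite{MM}; see \cite{KM} for BO and \cite{Mi} for two-way models. It shows that high frequencies, left-going waves and transverse modes pass the solitary wave quickly. It also shows that the amplitude generated at distance $R$ ahead of the wave is $O(R^{-3/4})$ in $L^2_t$.

The second ingredient is an explicit family of wave packets solving the adjoint linearized KdV, ILW or BO equation. Traced backward in time, a packet moves far ahead of the soliton, where the perturbation is negligible. Since the packets are complete up to three modes, the local energy of the perturbation is integrable in time, and stability follows. We never need to study the spectrum of the linearized system itself.

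Section 2 contains the scaling and the symbol estimates, and Section 3 the wave packets. The solitary waves are constructed in Section 4. Monotonicity and local decay are proved in Sections 5 and 6, and the theorems in Section 7. Section 8 lists open problems.

\vspace{0.3cm}
\noindent{\bf Notations.} The circle $\T$ has measure one, and $\xi=(k,n)$ is dual to $(x,y)$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2$, $|\cdot|_p$ for the $L^p$ norm, $\check m$ for the inverse Fourier transform in $k$, and $\jb x=(1+x^2)^{1/2}$. The constants in $\lesssim$ and $\asymp$ depend only on $\gamma,a,b,c,\ell$ unless a subscript is shown. The two theorems are proved together, with the convention $\delta=1$ for the $abcd$ systems.

\section{Symmetric form and long wave scaling}

Put $P=\operatorname{diag}(M,L,L)^{-1/2}$ and $W=P^{-1}U$, so that $\|W\|\asymp\|U\|_{H^1}$. After multiplying $U$ by a constant, \eqref{sys} reads
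\begin{equation}\label{W}
\partial_tW+iS(D)\big(W+P\nabla h(PW)\big)=0,\qquad S(\xi)=V(|\xi|)\begin{pmatrix}0&\xi^T\\ \xi&0\end{pmatrix},
\end{equation}
with $h(U)=\frac{\sqrt2}3\eta|u|^2$. The constant is chosen so that $h(e)=\frac16$, where $e=(1,1,0)/\sqrt2$ is the direction of the right-going waves.

The operator $SP$ is bounded on $L^2$, and $P$ maps $L^2$ to $L^4$. So \eqref{W} is locally well posed in $L^2$ by contraction, and solutions continue as long as $\|W\|$ is bounded. The energy $\int\frac12|W|^2+h(PW)$ is conserved. The identities below are computed for smooth solutions, and their time-integrated forms extend to $L^2$ by density.

We have $r\coth(r/\delta)=r+2r/(e^{2r/\delta}-1)$. Hence any product $m$ of the symbols $V$, $L^{-1/2}$, $M^{-1/2}$, of total order $q$, satisfies
\begin{equation}\label{der}
|m^{(j)}(r)|\lesssim_j\jb r^{q-j}+\delta^{1-j}e^{-r/\delta}\qquad(r>0).
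\end{equation}
For $\delta=0$ the last term is absent. For $\delta>0$ the function $m$ is smooth and even.

\begin{lema}\label{disp}
Let $\varrho(r)=\min\{1,r^2/(\delta+r)\}$. If $\delta_0$ is small, then
$$1-|\Omega'|\gtrsim\varrho,\qquad 1-V\asymp\varrho,\qquad r|V'|+r^2|V''|\lesssim\varrho,$$
and $-rV'\asymp\varrho$ for small $r$.
\end{lema}

\begin{proof}
The upper bounds follow from \eqref{der}. For B-FD we have $s'\asymp r/(\delta+r)$, and therefore
\begin{equation}\label{Vp}
V'(r)=-\big(\tfrac12+O(\delta+r)\big)s'(r)
\end{equation}
when $\delta+r$ is small. This gives the lower bounds on a fixed interval $(0,r_0]$. On $[r_0,\infty)$, $\Omega'$ converges uniformly as $\delta\to0$, so \eqref{D} bounds $1-|\Omega'|$ from below. The same then holds for $1-V$, since $V(r)$ is the mean of $\Omega'$ on $[0,r]$. For the $abcd$ systems, see Appendix A.
\end{proof}

Given a small $\sigma>0$, which will be $\omega-1$, define a small wave number $\ve$ and an effective depth $\tau\in(0,\infty]$ by
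$$1-V(\ve)=\sigma,\qquad\tau=\ve/\delta .$$
Then $\sigma\asymp\ve^2/(\delta+\ve)$. In particular $\sigma\lesssim\ve$ and $\ve/\sigma\asymp1+1/\tau$. Set
$$\Lambda_\ve(k)=\frac{1-V(\ve|k|)}\sigma,\qquad\lambda_\tau(k)=\frac{k\coth\tau k-1/\tau}{\beta},\qquad\beta=\coth\tau-\frac1\tau,$$
with the limiting values $\lambda_0=k^2$ and $\lambda_\infty=|k|$. As $\sigma\to0$,
\begin{equation}\label{conv}
\Lambda_\ve-\lambda_\tau\to0\quad\text{locally uniformly in $k$, uniformly in $\delta$.}
\end{equation}
Along sequences with $\delta\to0$ this follows from \eqref{Vp}. If $\delta$ is bounded below, both symbols tend to $k^2$.

From now on we use $(\ve x,\,y,\,\ve\sigma t,\,W/\sigma)$ as new variables $(x,y,t,W)$. Writing $m_\ve(k,n)=m(\ve k,n)$, we get
\begin{equation}\label{Ws}
\partial_tW+\frac i{\ve\sigma}S_\ve\big(W+\sigma P_\ve\nabla h(P_\ve W)\big)=0,
\end{equation}
with conserved energy $\mathcal H(W)=\int\frac12|W|^2+\sigma h(P_\ve W)$.

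A prime on a symbol in $(k,n)$ denotes $\partial_k$, taken before rescaling. The energy flux will be measured by the operator
$$\Theta=1+\sigma^{-1}(1-S'_\ve).$$
Let $\Pi w=\big(\int_\T w\cdot e\,dy\big)e$.

\begin{lema}\label{theta}
We have $\Theta\ge1$ and $\Theta\gtrsim\min\{|k|,1/\ve\}$. Moreover $\Theta$ commutes with $\Pi$, and $\Theta\gtrsim1/\ve$ on $\ker\Pi$. If $|m(\xi)|\lesssim\jb\xi^{-1}$, then
\begin{equation}\label{L4}
|m_\ve g|_4\lesssim\min\big\{\ve^{-1/4}\|g\|,\ \|\Theta^{1/2}g\|\big\}.
\end{equation}
\end{lema}

\begin{proof}
The vector $\partial_k(V\xi)$ has components $\Omega'k/r$ along $\xi$ and $\pm Vn/r$ across $\xi$. Thus $|S'|\le\max\{|\Omega'|,V\}$. For $n=0$, the eigenvalues of $S'$ are $\Omega'$ on $e$, and $-\Omega',0$ on $e^\perp$. The lower bounds now follow from Lemma \ref{disp}, since $r\ge2\pi/\ell$ when $n\ne0$.

The first bound in \eqref{L4} is the rescaled embedding $H^1\subset L^4$. It implies the second on $\ker\Pi$. On the range of $\Pi$, use $\dot H^{1/4}(\R)\subset L^4(\R)$.
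\end{proof}

Profiles will lie in the Banach algebra $Y$ of functions on $\R$ with norm
$$\|g\|_Y=\sup_{j\in\mathbb Z}\jb j^{7/4}\|g\|_{H^2(j,j+1)} .$$
Let $\mathfrak M$ be the algebra of bounded symbols $m(k)$ whose second derivative is a finite measure.

\begin{lema}\label{mult}
A bounded family in $\mathfrak M$ acts boundedly on $Y$. If in addition $|m|_\infty\to0$, the operator norms tend to zero. For $\frac12\le\kappa\le2$ and $n=0$, the symbols $V_\ve$, $P_\ve$, $(\kappa+\Lambda_\ve)^{-1}$ and $\jb k^{-4}\Lambda_\ve$ are uniformly bounded in $\mathfrak M$. The same holds with $\lambda_\tau$ in place of $\Lambda_\ve$.
\end{lema}

\begin{proof}
The kernel is $O(x^{-2})$ away from the origin. So the norm of $m(D)$ between unit intervals at distance $j$ is at most $m_j=\min\{|m|_\infty,C\jb j^{-2}\}$. The norm on $Y$ is then $\lesssim\sum m_j+\sup\jb j^{7/4}m_j$, which proves the first two claims.

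For $V_\ve$ and $P_\ve$ use \eqref{der}. By \eqref{der} and Lemma \ref{disp}, $\partial_k\Lambda_\ve$ has bounded variation on $[-1,1]$, while for $|k|\ge1$,
$$|k\partial_k\Lambda_\ve|+|k^2\partial_k^2\Lambda_\ve|\lesssim\Lambda_\ve\lesssim k^2 .$$
The symbols $\lambda_\tau$ satisfy the same bounds, and the remaining claims follow.
\end{proof}

\section{Solitons and wave packets for the limiting equations}

Let $\tau\in[0,\infty]$ and $\lambda=\lambda_\tau(D)$. The equation $(\kappa+\lambda)Q=\frac12Q^2$ has the classical KdV, BO and ILW \cite{J} solutions
$$Q_{0,\kappa}=3\kappa\operatorname{sech}^2\frac{\sqrt\kappa\,x}2,\qquad Q_{\infty,\kappa}=\frac{4\kappa}{1+\kappa^2x^2},\qquad Q_{\tau,\kappa}=\frac{2\beta^{-1}p\sin p\tau}{\cosh px+\cos p\tau},$$
where $p\in(0,\pi/\tau)$ solves $\beta\kappa=1/\tau-p\cot p\tau$. These functions and their $x$-derivatives are $O(\jb x^{-2})$, uniformly for $(\tau,\kappa)\in[0,\infty]\times[\frac12,2]$. They therefore depend continuously on $(\tau,\kappa)$ in $Y$.

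At $\kappa=1$ we write $Q=Q_{\tau,1}$, $\dot Q=\partial_\kappa Q_{\tau,\kappa}$ and $\cL=\lambda+1-Q$. Then
\begin{equation}\label{Qrel}
\cL Q'=0,\qquad\cL\dot Q=-Q,\qquad(Q,\dot Q)>0 .
\end{equation}
The inequality holds because $\|Q_{\tau,\kappa}\|^2=2\kappa\int Q_{\tau,\kappa}$, and this integral, which equals $12\sqrt\kappa$, $4\pi$ or $4p\tau/\beta$, is nondecreasing in $\kappa$.

Define
$$\cT f=m_0(D)f-t_1(x)f'-t_2(x)m_1(D)f$$
by the following table, in which $l(k)=k\coth\tau k-p\cot p\tau=\beta(1+\lambda_\tau(k))$:
$$\begin{array}{c|c|c|c|c}
&m_0&t_1&t_2&m_1\\ \hline
\tau=0&1-k^2&2\tanh(x/2)&Q/3&1\\[3pt]
0<\tau<\infty&l^2-k^2+p^2&\dfrac{2p\sinh px}{\cosh px+\cos p\tau}&\beta Q&k\coth\tau k\\[8pt]
\tau=\infty&1+2|k|&xQ&Q&|k|
\end{array}$$
Let $\mathcal F$ be the space of real functions $f$ with $\hat f\in C_c^\infty(\R\setminus\{0\})$. For $f\in\mathcal F$ we call
$$g(t)=\cT e^{t(1+\lambda)\partial_x}f$$
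a \emph{wave packet}. For KdV and BO, the functions $\cT e^{ikx}$ are the known eigenfunctions of the adjoint linearized flow; see \cite{Sa,CK,MK}. We verify the formula directly for all depths.

\begin{lema}\label{packet}
A wave packet solves $\partial_tg=\cL\partial_xg$. It is bounded in $L^2$ and tends weakly to zero as $t\to-\infty$. Moreover
\begin{equation}\label{ahead}
|g(-s,x)|\lesssim_g(s+|x|)^{-2}\qquad\text{for } s\ge1,\ x\le s/2 .
\end{equation}
\end{lema}

\begin{proof}
Let $0<\tau<\infty$. For $F$ holomorphic on $|\operatorname{Im}x|\le\tau$, put $F_\pm=F(\cdot\pm i\tau)$. Then $D\coth(\tau D)(F_--F_+)=-i(F_-+F_+)'$. With $T=\tanh(px/2)$, $K=T_+-T_-$ and $\Gamma=\cot p\tau$, we have
$$\beta Q=-ipK,\qquad t_1=p(T_++T_-),\qquad T_+T_-=1+i\Gamma K .$$
For $k\neq0$ take $F=e^{ikx}(\varpi+T)$, where $\varpi=im_0(k)/(2pk)$. Then
$$\cT e^{ikx}=-ipk(F_--F_+)/\sinh\tau k$$
and $(\beta\cL\partial_x-ikl(k))(F_--F_+)=R_-+R_+$, where
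$$R_\pm=-iF_\pm''\pm(p\Gamma+\beta Q)F_\pm'\pm ikl(k)F_\pm .$$
Put $v=1-T_-^2$. Then $T_-'=pv/2$, $KT_-=v+i\Gamma K$ and $Kv=(1+\Gamma^2)K-(T_-+i\Gamma)v$. On substituting these in $R_-$, all terms containing $v$ cancel. The expression for $R_+$ follows by changing the sign of $\tau$. The result is
$$R_\mp=\pm ie^{ikx}\Big[-\frac{k^2(\varpi+T_\mp)}{\sinh\tau k}+pe^{\pm\tau k}K\Big(ik\varpi+\frac p2(1+\Gamma^2)\mp k\Gamma\Big)\Big].$$
Since $m_0=k^2/\sinh^2\tau k-2p\Gamma k\coth\tau k+p^2(1+\Gamma^2)$, we get $R_-+R_+=0$. Superposition in $k$ gives $\cL\partial_x\cT=\cT(1+\lambda)\partial_x$ on $\mathcal F$. The coefficients converge as $\tau\to0$ and as $\tau\to\infty$, so this identity also holds at both ends.

The weak convergence is that of the free flow. Estimate \eqref{ahead} follows by nonstationary phase, because $\partial_k(k+k\lambda_\tau)\ge1$.
\end{proof}

Let $L^2_1$ be the space of $g$ with $\jb xg\in L^2(\R)$, and let $L^2_{-1}$ be its dual.

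\begin{lema}\label{complete}
The annihilator of $\cT\mathcal F$ in $L^2_{-1}$ is spanned by $1$, $Q'$ and $\dot Q$. The kernel of $\cL$ in $L^2$ is spanned by $Q'$.
\end{lema}

The second statement is known; see \cite{AB} for ILW.

\begin{proof}
For a wave packet, $\frac d{dt}(v,g)=(\cL v,\partial_xg)$. Take successively $v=Q',\dot Q,1$, using \eqref{Qrel} and $\cL1=1-Q$. In each case $(v,g)$ is constant and tends to zero as $t\to-\infty$, so it vanishes. For $v=1$ the limit is zero because $\int\cT f=(t_1'-m_1(D)t_2,f)$ for $f\in\mathcal F$. It remains to show that the closure of $\cT\mathcal F$ has codimension three in $L^2_1$.

Let $q=2$ if $\tau=0$ and $q=1$ otherwise. The operator $\cT\jb D^{-q}$ has symbol
$$\jb k^{-q}\big(m_0(k)-t_2(x)m_1(k)-ikt_1(x)\big),$$
which is continuous on $[-\infty,\infty]^2$. By the table, it does not vanish on the boundary of this square. It is positive at $(x,k)=(\pm\infty,0)$. At $(0,\pm\infty)$ it is negative, being equal to $-1$, $-2p/\sin p\tau$ or $-2$. Its imaginary part is zero or has the sign of $-xk$. Hence its argument changes by $\pi$, always in the same sense, along each quarter of the boundary. By Theorem \ref{index}, $\cT\jb D^{-q}$ is Fredholm on $L^2$ with index $\pm2$.

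The same holds on $L^2_1$. Indeed, conjugation by $x+i$ changes each multiplier $m(D)$ in $\cT\jb D^{-q}$ by $im'(D)(x+i)^{-1}$. This is compact, since $m'$ is bounded and tends to zero at infinity.

Next, $\cT$ is injective on $H^q$. Suppose $\cT f=0$. By density, $\cT e^{t(1+\lambda)\partial_x}f$ is an $L^2$ solution of $\partial_tg=\cL\partial_xg$ with zero data. It vanishes identically, because the adjoint equation is well posed in every $H^s$ by the energy method. So the finite-dimensional space $\ker\cT$ is invariant under the free group. This group has no eigenvector, and hence $\ker\cT=0$.

Thus $\cT$ maps $\jb D^{-q}L^2_1$ isomorphically onto a subspace of codimension two in $L^2_1$. The closure of $\mathcal F$ in $\jb D^{-q}L^2_1$ is the hyperplane $\hat f(0)=0$. This proves the first statement.

Finally, an element of $\ker\cL$ annihilates the wave packets, by the argument used for $Q'$. So it is a combination of $Q'$ and $\dot Q$, and \eqref{Qrel} excludes $\dot Q$.
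\end{proof}

\section{Existence of solitary waves and modulation}

We now take $Q=Q_{\tau,1}$ with $\tau=\ve/\delta$.

\begin{prop}\label{exist}
For $\sigma$ and $|\kappa-1|$ small, \eqref{Ws} has an even solitary wave $\Psi_\kappa(x-(\sigma^{-1}+\kappa)t)$, of class $C^1$ in $\kappa$ with values in $Y$. Put $\Phi_\kappa=P_\ve\Psi_\kappa$. As $\sigma+|\kappa-1|\to0$, uniformly in $\delta$,
$$\Psi_\kappa,\ \Phi_\kappa=Qe+o(1),\qquad\partial_\kappa\Psi_\kappa,\ \partial_\kappa\Phi_\kappa=\dot Qe+o(1)\qquad\text{in }Y .$$
The profile $\Phi_\kappa$ is unique among even profiles in a fixed ball of $Y$ about $Qe$.
\end{prop}

\begin{proof}
With $e_-=(1,-1,0)/\sqrt2$, the profile equation is $\Psi=GP_\ve\nabla h(\Phi)$, where
$$G=\frac{V_\ve}{\kappa+\Lambda_\ve}\,ee^T-\frac{\sigma V_\ve}{1+\sigma\kappa+V_\ve}\,e_-e_-^T .$$
For $|k|\ge1$ we have $\Lambda_\ve\gtrsim\min\{|k|,1/\ve\}$ and $\lambda_\tau\ge|k|$. Together with \eqref{conv}, this shows that $GP_\ve$ and $P_\ve GP_\ve$ are uniformly close to $(\kappa+\lambda_\tau)^{-1}ee^T$. The same holds for their $\kappa$-derivatives. By Lemma \ref{mult}, the equation $\Phi=P_\ve GP_\ve\nabla h(\Phi)$ is therefore a small $C^1$ perturbation in $Y$ of
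$$\Phi=(\kappa+\lambda)^{-1}ee^T\nabla h(\Phi).$$
This equation is solved by $Q_{\tau,\kappa}e$. Its linearization at $\kappa=1$ is the identity minus a compact operator, since $Q$ decays and $(1+\lambda)^{-1}$ is smoothing with kernel $O(x^{-2})$. It is injective on even functions by Lemma \ref{complete}. It is also continuous in $\tau\in[0,\infty]$, so its inverse is uniformly bounded. The implicit function theorem concludes the proof.
\end{proof}

We define $\Phi^{1+\sigma}$ to be $\Phi_1$ written in the original variables. This proves part (a). By uniqueness, $\Phi_\kappa$ corresponds to $\Phi^{1+\sigma\kappa}$ for $\kappa$ close to $1$. Here we use that $\ve(\sigma\kappa)/\ve(\sigma)$ is close to $1$, by Lemma \ref{disp}.

By the implicit function theorem and \eqref{Qrel}, a solution that stays close in $L^2$ to the translates of $\Psi_1$ can be written as
\begin{equation}\label{dec}
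W(t,x+\rho(t),y)=\Psi_{\kappa(t)}(x)+w(t,x,y),\qquad(\alpha,Q)=(\alpha,Q')=0 .
\end{equation}
Here $\Pi w=\alpha e$, and $\rho,\kappa$ are $C^1$. The required closeness is uniform in $\sigma$ and $\delta$. Until Section 7 we assume that \eqref{dec} holds on a finite interval $[0,T]$, with
\begin{equation}\label{boot}
\|w(t)\|+|\kappa(t)-1|\le\nu_1,
\end{equation}
where $\sigma$ and $\nu_1$ are small. We drop the index $\kappa$ and put
$$z=P_\ve w,\qquad f=\nabla^2h(\Phi)z+\nabla h(z),\qquad\theta_1=\dot\rho-\sigma^{-1}-\kappa,\qquad\theta_2=-\dot\kappa .$$
Then
\begin{equation}\label{weq}
\partial_tw=\dot\rho\,\partial_xw-\frac i{\ve\sigma}S_\ve(w+\sigma P_\ve f)+\theta_1\Psi'+\theta_2\partial_\kappa\Psi .
\end{equation}
Testing with $g(t,x)e$ gives
\begin{equation}\label{test}
\begin{split}
\frac d{dt}(\alpha,g)={}&\big(\alpha,\partial_tg-(\kappa+\theta_1+\Lambda_\ve)\partial_xg\big)+(f,P_\ve V_\ve\partial_xg\,e)\\
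&+(\theta_1\Psi'+\theta_2\partial_\kappa\Psi,ge).
\end{split}
\end{equation}
Let $\fm(t)=\sum_j\jb j^{-7/4}\|w\|_{L^2((j,j+1)\times\T)}$, so that $\fm\lesssim\|w\|$. The kernel of $P_\ve$ is $O(x^{-2})$ uniformly in $n$. Hence, for $g\in Y$,
\begin{equation}\label{pair}
|(w,g)|\lesssim\fm\|g\|_Y,\qquad|(\nabla h(z),g)|\lesssim\|w\|\,\fm\|g\|_Y .
\end{equation}
Taking $g=Q$ and $g=Q'$ in \eqref{test}, and using Lemma \ref{mult} and \eqref{Qrel}, we obtain
\begin{equation}\label{mod}
|\theta_1|+|\theta_2|\lesssim\fm .
\end{equation}

\section{Monotonicity of the local energy}

Fix a nonnegative $\chi\in C_c^\infty(-1,2)$ equal to $1$ on $[0,1]$. Let $A$ be a large integer, and let $x_0(t)$ be a $C^1$ function with
\begin{equation}\label{frame}
\tfrac14\le\dot\rho+\dot x_0-\sigma^{-1}\le2 .
\end{equation}
The choice $x_0=0$ is allowed, by \eqref{mod}. For $j\in\mathbb Z$ put
$$I_j=\big(x_0+[jA,(j+1)A)\big)\times\T,\qquad\chi_j=\chi\Big(\frac{x-x_0}A-j\Big),\qquad\psi_j=\int_{-\infty}^x\chi_j^2 .$$
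We use the local norms
$$\sa_j=\|\Theta^{1/2}(\chi_jw)\|,\qquad\sbb_j=\|w\|_{L^2(I_j)}\le\sa_j .$$
A tilde on a sequence denotes convolution with $\jb\cdot^{-2}$; for instance $\tilde\sa_j=\sum_i\jb{i-j}^{-2}\sa_i$. We also set
$$B_j(\sa)=\sum_{i\ge j-1,\ i'\le j+1}\jb{i-i'}^{-3}\,\tilde\sa_i\tilde\sa_{i'} .$$
The coefficients in this sum are summable, and the term $\tilde\sa_j^2$ occurs in it.

The energy density of the perturbation and its integrals are
$$\mathfrak e=\tfrac12|w|^2+\sigma\big(\tfrac12\nabla^2h(\Phi)z\cdot z+h(z)\big),\qquad E=\int\mathfrak e,\qquad E_j=\int\psi_j\mathfrak e .$$
By \eqref{L4} and $\sigma\lesssim\ve$,
\begin{equation}\label{equiv}
\int\big|\mathfrak e-\tfrac12|w|^2\big|\lesssim\ve^{1/2}\|w\|^2 .
\end{equation}
Finally let
$$\fs_j=\int_{\operatorname{supp}\psi_j\times\T}\jb x^{-7/4}\big(|z|^2+\fm(|w|+|z|)\big),$$
and let $\fs$ be the same integral over $\R\times\T$.

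We first record the commutator estimates. Let
$${\bf S}=\begin{pmatrix}S&SP\\PS&PSP\end{pmatrix}.$$

\begin{lema}\label{comm}
The following hold uniformly in $A$.
\begin{enumerate}
\item[(a)] If $|\phi|\lesssim1$ and $|\phi'|\lesssim1/A$, then $|[\phi,P_\ve]w|_4\lesssim A^{-1}\|w\|$ and $\|[\phi,P_\ve]w\|\lesssim A^{-1/2}\|w\|$.
\item[(b)] $\|z\|_{L^2(I_j)}\lesssim\tilde\sbb_j$ and $|\chi_jz|_4\lesssim\sa_j+A^{-1}\tilde\sbb_j$.
\item[(c)] $\frac i{\ve\sigma}[{\bf S}_\ve,\psi_j]=\sigma^{-1}\chi_j{\bf S}'_\ve\chi_j+\mathcal R_j$, where
$$|(\mathcal R_jZ,Z)|\lesssim\frac1A\sum_{i\ge j-1,\ i'\le j+1}\jb{i-i'}^{-3}\|Z\|_{L^2(I_i)}\|Z\|_{L^2(I_{i'})}.$$
\end{enumerate}
\end{lema}

\begin{proof}
By \eqref{der}, $\jb n^{1/4}P'$ and $\jb n^{1/4}P''$ are measures in $k$ of uniformly bounded mass. So the kernel of $P_\ve$ in $x$, as an operator from $L^2(\T)$ to $H^{1/4}(\T)\subset L^4(\T)$, has norm $\lesssim\min\{|x|^{-1},\ve x^{-2}\}$. Multiply this by $\min\{1,|x|/A\}$ and apply Young's inequality, with the kernel in $L^{4/3}$ or $L^1$. This gives (a).

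The first bound in (b) follows from the kernel estimate and the boundedness of $P_\ve$. For the second, write $\chi_jz=P_\ve\chi_jw+[\chi_j,P_\ve]w$ and use \eqref{L4} on the first term. In the commutator, (a) handles the cells with $|i-j|\le2$. Any other cell contributes $\lesssim A^{-5/4}|i-j|^{-2}\sbb_i$.

For (c), let $\mathcal K$ be the kernel of ${\bf S}_\ve/(\ve\sigma)$. The kernel of $\mathcal R_j$ is $-i\mathcal K(x-x')F(x,x')$, where
$$F(x,x')=\psi_j(x)-\psi_j(x')-(x-x')\chi_j(x)\chi_j(x').$$
This function vanishes unless the segment from $x$ to $x'$ meets $\operatorname{supp}\chi_j$. It also vanishes to third order on the diagonal, and
$$|F(x,x')|\,|x-x'|^{-3}\lesssim A^{-2}\jb{(x-x')/A}^{-3}.$$
For $n=0$ every entry of ${\bf S}$ contains the factor $k$. Hence \eqref{der} shows that ${\bf S}'''$ is a measure of bounded mass, and that $\int|\partial_k^5{\bf S}|\,dk\lesssim\delta^{-2}$ if $\delta>0$. Both bounds are uniform in $n$. Thus $|x^3\check{\bf S}|\lesssim\jb{\delta x}^{-2}$, which rescales to
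$$|x^3\mathcal K(x)|\lesssim\frac\ve\sigma\jb{x/\tau}^{-2}\asymp(1+1/\tau)\jb{x/\tau}^{-2}.$$
The integral of the right side over any interval of length $A$ is $O(A)$. Schur's test on $I_i\times I_{i'}$ now gives (c).
\end{proof}

\begin{prop}\label{mono}
There is $C$ independent of $A,\sigma,\delta,j$ and $x_0$ such that
\begin{equation}\label{M}
\dot E_j+\frac1{16}\sa_j^2\le\frac CAB_j(\sa)+CA\,\fs_j,\qquad|\dot E|\le C\fs .
\end{equation}
\end{prop}

\begin{proof}
The gradient of $E_j$ with respect to $w$ is $\psi_jw+\sigma P_\ve(\psi_jf)$. With $Z=(w,\sigma f)$, equation \eqref{weq} gives
\begin{equation}\label{id}
\begin{split}
\dot E_j={}&\frac1{2\ve\sigma}\big(i[{\bf S}_\ve,\psi_j]Z,Z\big)-(\dot\rho+\dot x_0)\int\chi_j^2\mathfrak e
+\frac\sigma2\int\psi_j\nabla^2h(\dot\kappa\,\partial_\kappa\Phi-\dot\rho\,\Phi')z\cdot z\\
&+\int\psi_j\big\{w\cdot(\theta_1\Psi'+\theta_2\partial_\kappa\Psi)+\sigma f\cdot(\theta_1\Phi'+\theta_2\partial_\kappa\Phi)\big\}.
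\end{split}
\end{equation}
We have $\sigma|\dot\rho|\lesssim1$ and $\psi_j\lesssim A$. So the last two integrals are $O(A\fs_j)$, by Proposition \ref{exist} and \eqref{mod}. The same computation with the weight $1$ gives the bound for $\dot E$.

Since $\sigma|z|_4\lesssim1$, Lemma \ref{comm}(b) gives $\|Z\|_{L^2(I_i)}\lesssim\tilde\sa_i$. Thus $\mathcal R_j$ contributes $O(B_j(\sa)/A)$. The remaining terms are
\begin{align*}
&-\tfrac12\big((\dot\rho+\dot x_0-\sigma^{-1}S'_\ve)\chi_jw,\chi_jw\big)+\big((SP)'_\ve\chi_jf,\chi_jw\big)\\
&\qquad+\tfrac\sigma2\big((PSP)'_\ve\chi_jf,\chi_jf\big)-(\dot\rho+\dot x_0)\int\chi_j^2\big(\mathfrak e-\tfrac12|w|^2\big).
\end{align*}
The first is at most $-\sa_j^2/8$, by \eqref{frame}. Since $|(SP)'|\lesssim\jb\xi^{-1}$, H\"older's inequality and \eqref{L4} bound the second by
$$C\sa_j\big(\|\chi_j|\Phi|z\|+\|z\|\,|\chi_jz|_4\big).$$
The last two are $\lesssim\fs_j+\|w\|\,|\chi_jz|_4^2$, where we use $\sigma|z|_4^2\lesssim\|w\|^2$. Finally $\|\chi_j|\Phi|z\|^2\lesssim\fs_j$ and $|\chi_jz|_4^2\lesssim\sa_j^2+A^{-2}B_j(\sa)$. For $\nu_1$ small, \eqref{M} follows.
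\end{proof}

\section{Local decay of the perturbation}

In this section $x_0=0$, and $A$ is a large constant, fixed in Steps 1 and 2 below. We write $\|\cdot\|_T$ for the norm of $L^2(0,T)$ and set
$$N=\sup_j\|\sa_j\|_T<\infty .$$
We have $\fm\lesssim_A\sum_i\jb i^{-7/4}\sbb_i$. So Lemma \ref{comm}(b) gives
\begin{equation}\label{src}
\int_0^T\fs_j\,dt\lesssim_AN\sum_{i\ge j-1}\jb i^{-7/4}\|\tilde\sbb_i\|_T,\qquad\int_0^T\fs\,dt\lesssim_AN^2 .
\end{equation}
By \eqref{equiv} and the bound for $\dot E$,
\begin{equation}\label{glob}
\sup_{[0,T]}\|w\|\lesssim_A\|w(0)\|+N .
\end{equation}
The following estimate is the core of the paper.

\begin{prop}\label{decay}
If $\sigma$ and $\nu_1$ are small enough, then $N\le C\|w(0)\|$, with $C$ independent of $T$, $\sigma$ and $\delta$.
\end{prop}

\begin{proof}
Suppose not. Then there is a sequence of parameters, solutions and times $T$ along which
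$$\sigma\to0,\qquad\nu_1\to0,\qquad\|w(0)\|/N\to0 .$$
We omit its index. After passing to a subsequence, $\tau$ converges in $[0,\infty]$ and the limits
$${\bf a}_j=\lim\|\sa_j\|_T/N,\qquad{\bf b}_j=\lim\|\sbb_j\|_T/N$$
exist for all $j$. They satisfy $0\le{\bf b}_j\le{\bf a}_j\le1$. In this proof $Q$, $\cL$ and $\cT$ refer to the limiting value of $\tau$.

\smallskip
\noindent{\it Step 1: some ${\bf b}_j$ is positive.} By \eqref{equiv} and \eqref{glob}, $E_j(0)-E_j(T)\le o(N^2)$ uniformly in $j$. Integrating \eqref{M} gives
\begin{equation}\label{Mint}
\|\sa_j\|_T^2\le o(N^2)+\frac CA\int_0^TB_j(\sa)\,dt+CA\int_0^T\fs_j\,dt .
\end{equation}
For $A$ large, the middle term is at most $N^2/2$. Take the supremum in $j$ and use \eqref{src} and dominated convergence. We get $1\lesssim_A\sum_i\jb i^{-7/4}\tilde{\bf b}_i$.

\smallskip
\noindent{\it Step 2: decay ahead of the wave.} For fixed $j$, the limit of \eqref{Mint} is
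\begin{equation}\label{rec}
{\bf a}_j^2\le\frac CAB_j({\bf a})+C_A\sum_{i\ge j-1}\jb i^{-7/4}\tilde{\bf a}_i .
\end{equation}
For $0<\vartheta<1$ let $q_j=\max\{j,1\}^{-3/4}+\vartheta$, and let $X=\sup_j{\bf a}_j/q_j$, which is finite. Uniformly in $\vartheta$ we have $\tilde q_j\lesssim q_j$, and $q_i\lesssim q_j$ for $i\ge j-1$. Hence
$$B_j({\bf a})\lesssim X^2q_j\sum_{i'}\jb{j-i'}^{-2}q_{i'}\lesssim X^2q_j^2,\qquad\sum_{i\ge j-1}\jb i^{-7/4}\tilde{\bf a}_i\lesssim Xq_j^2 .$$
For $A$ large, \eqref{rec} gives $X^2\le X^2/2+C_AX$. Letting $\vartheta\to0$ we obtain
\begin{equation}\label{34}
{\bf a}_j\lesssim_Aj^{-3/4}\qquad(j\ge1).
\end{equation}
What matters below is that this bound is square summable.

\smallskip
\noindent{\it Step 3: the wave packets do not see the perturbation.} For $g\in L^2_1$ define
$$[g]=\limsup\|(\alpha,g)\|_T/N .$$
This is a continuous seminorm on $L^2_1$, since
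\begin{equation}\label{semi}
[g]\le\sum_j{\bf b}_j\|g\|_{L^2(I_j)} .
\end{equation}
By \eqref{dec} and the continuity of the soliton in $\tau$, we have $[Q]=[Q']=0$.

Let $g$ be a wave packet and fix $s\ge1$. We claim that, uniformly in $t\in[0,T]$ and $t_0\in[t,t+s]$,
\begin{equation}\label{err}
\Big|\frac d{dt}\big(\alpha(t),g(t-t_0)\big)\Big|\le o(1)\sum_j\jb j^{-7/4}\sa_j(t).
\end{equation}
We examine the terms of \eqref{test}, using \eqref{pair}, \eqref{mod} and Lemma \ref{mult}. The functions $g(t-t_0)$ are bounded in the Schwartz class.
\begin{itemize}
\item By \eqref{conv}, $(\kappa+\theta_1+\Lambda_\ve)\partial_xg\to(1+\lambda)\partial_xg$ in $Y$.
\item The part $\nabla h(z)$ of $f$ contributes $O(\nu_1\fm)$.
\item The modulation terms are $o(\fm)$, because $(Q',g)=(\dot Q,g)=0$.
\item The linear part of $f$ contributes $(w,Q\,\partial_xg\,\nabla^2h(e)e)+o(\fm)$. Here $\Pi w$ gives $(\alpha,Q\partial_xg)$, since $e\cdot\nabla^2h(e)e=1$. The rest is acceptable, since $\|\chi_j(1-\Pi)w\|\lesssim\ve^{1/2}\sa_j$ by Lemma \ref{theta}.
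\end{itemize}
The main terms add up to $(\alpha,\partial_tg-\cL\partial_xg)=0$. This proves \eqref{err}.

Integrate \eqref{err} in $t$ from $\max\{t_0-s,0\}$ to $t_0$, and take the $L^2$ norm in $t_0\in(0,T)$. The right side gives $o(N)$ by Young's inequality. The boundary term at $t=0$ occurs only for $t_0<s$, and it gives $O(\sqrt s\,\|w(0)\|)=o(N)$. Therefore $[g(0)]\le[g(-s)]$.

By \eqref{semi}, \eqref{34}, \eqref{ahead} and the Cauchy-Schwarz inequality,
$$[g(-s)]\lesssim_{g,A}s^{-1/4}\|g(-s)\|+s^{-1}.$$
Letting $s\to\infty$ gives $[g(0)]=0$.

\smallskip
\noindent{\it Step 4: the seminorm vanishes.} Its null space is closed and contains $\cT\mathcal F$, $Q$ and $Q'$. By Lemma \ref{complete} and \eqref{Qrel}, the annihilator of these functions is spanned by
$$v_0=1-\frac{\int Q}{(Q,\dot Q)}\dot Q .$$
So $[g]=0$ whenever $(v_0,g)=0$. Let $g_R$ be the indicator function of $[R,R+1]$. As $R\to+\infty$ we have $(v_0,g_R)\to1$, and $[g_R]\to0$ by \eqref{34}. For any $g\in L^2_1$ it follows that
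$$[g]=\frac{|(v_0,g)|}{|(v_0,g_R)|}\,[g_R]\to0 .$$

\smallskip
\noindent{\it Step 5: conclusion.} Fix $k_0\ge1$. Lemma \ref{theta} and Plancherel's theorem give
$$\sbb_j^2\lesssim\int_{|k|\le k_0}|(\alpha,\chi_je^{ikx})|^2\,dk+(k_0^{-1}+\ve)\,\sa_j^2 .$$
Integrate in time and divide by $N^2$. The first term tends to zero, by Step 4 and dominated convergence in $k$. So ${\bf b}_j^2\lesssim1/k_0$ for every $k_0$ and every $j$. This contradicts Step 1.
\end{proof}

\section{Orbital and asymptotic stability}

\subsection{Proof of part (b)}
Take $\sigma=\omega-1$. In the rescaled variables $\|\Psi_1\|\asymp1$, so $\|W(0)-\Psi_1\|\asymp\nu$. Hence $\|w(0)\|+|\kappa(0)-1|\lesssim\nu$. On any interval $[0,T]$ where \eqref{boot} holds, Proposition \ref{decay}, \eqref{src} and \eqref{glob} give
\begin{equation}\label{final}
\sup_{[0,T]}\|w\|^2+\int_0^T\fs\,dt+\sup_j\int_0^T\sbb_j^2\,dt\lesssim\nu^2 .
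\end{equation}
Conservation of energy gives
\begin{equation}\label{cons}
\mathcal H(W(0))=\mathcal H(\Psi_\kappa)+\big(\Psi_\kappa+\sigma P_\ve\nabla h(\Phi_\kappa),w\big)+E=\mathcal H(\Psi_\kappa)+O(\fm)+E .
\end{equation}
The left side is $\mathcal H(\Psi_1)+O(\nu)$, and $\partial_\kappa\mathcal H(\Psi_\kappa)=(Q,\dot Q)+o(1)\gtrsim1$. So $|\kappa-1|\lesssim\nu$.

For $\nu_0$ small these bounds improve \eqref{boot}. By continuity the solution is global and \eqref{final} holds with $T=\infty$. Thus $\|W(t,\cdot+\rho(t))-\Psi_1\|\lesssim\nu$ for all $t\ge0$. In the original variables this is (b).

\subsection{Proof of part (c)}
We now let $A$ be any large integer and $x_0$ any function satisfying \eqref{frame}. Integrate \eqref{M} on $[0,T]$ and take the supremum in $j$, as in Step 1 above. By \eqref{final} we get $\sup_j\|\sa_j\|_T^2\lesssim A$ for all $T$. Inserting this in \eqref{M} gives, for $t\ge t_0$,
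$$E_j(t)\le E_j(t_0)+C+CA\int_{t_0}^\infty\fs_j\,dt .$$
Let $\phi_j=(\psi_j/A)^{1/2}$. It vanishes for $x\le x_0+(j-1)A$, and $\phi_j\asymp1$ for $x\ge x_0+(j+1)A$. Also $|\phi_j'|\lesssim1/A$, because $\psi_j\ge0$ and $|\psi_j''|\lesssim1/A$. Lemma \ref{comm}(a) and \eqref{L4} then give
$$\big|E_j/A-\tfrac12\|\phi_jw\|^2\big|\lesssim\ve^{1/2}\|\phi_jw\|^2+1/A .$$
Therefore
\begin{equation}\label{right}
\|\phi_jw(t)\|^2\lesssim\|\phi_jw(t_0)\|^2+\frac1A+\int_{t_0}^\infty\fs_j\,dt .
\end{equation}

First take $x_0=0$ and $t_0=0$. Letting $j\to+\infty$ and then $A\to\infty$, we find
$$\lim_{R\to\infty}\ \sup_{t\ge0}\|w(t)\|_{L^2(x>R)}=0 .$$
By \eqref{final} there are times $t_m\to\infty$ with $w(t_m)\to0$ in $L^2_{\rm loc}$. Hence $w(t_m)\to0$ in $L^2(x>-R)$ for every $R$.

Next apply \eqref{right} with $j=0$, $t_0=t_m$ and
$$x_0(t)=\rho(t_m)-\rho(t)+(\sigma^{-1}+\tfrac14)(t-t_m).$$
Let $t\to\infty$, then $m\to\infty$, then $A\to\infty$. We obtain
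$$\|w(t)\|_{L^2(x+\rho(t)>(\sigma^{-1}+1/3)t)}\to0 .$$
In particular $\fm(t)\to0$. Since $\dot E$ is integrable, $E$ has a limit. By \eqref{cons}, $\kappa(t)$ tends to some $\kappa_+$, and $|\kappa_+-1|\lesssim\nu$. By \eqref{mod}, $\dot\rho\to\sigma^{-1}+\kappa_+$.

Finally, for fixed $\ve$ the operators $P_\ve$ and $\nabla P_\ve$ are bounded on $L^2$ and have kernels $O(x^{-2})$. So $z(t)\to0$ in $H^1$ on the smaller region $x+\rho(t)>(\sigma^{-1}+\frac12)t$. In the original variables this is (c), with $\omega_+=1+\sigma\kappa_+$. Theorems \ref{main} and \ref{abcd} are proved.

\section{Conclusion and open problems}

Under condition \eqref{D}, small supersonic solitary waves of the Hamiltonian B-FD systems are stable for all time in the energy space, uniformly up to infinite depth. The following questions remain open.
\begin{itemize}
\item Stability of solitary waves of large amplitude.
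\item Transverse stability in the whole plane, where long transverse modulations of the wave must be followed.
\item The case where some linear waves have group speed larger than one, and so reach the solitary wave from behind.
\item The two-way ILW and BO systems of \cite{BLS,AS}, which are quasilinear and do not have the form \eqref{W}.
\end{itemize}

\appendix
\section{The condition on the group speed}

\subsection*{The $abcd$ systems}
Here $L,M\ge1$, and $L+M<2J$ for $r>0$. Hence $V<1$ and $1/L+1/M>2/J$. Logarithmic differentiation gives
$$\Omega'=V\Big(1+\frac2J-\frac1L-\frac1M\Big),$$
so $|\Omega'|\le V$. Moreover $V(\infty)=\sqrt{ac}/b<1$ and $V=1-\frac12(a+2b+c)r^2+O(r^4)$. This proves \eqref{D} and Lemma \ref{disp} for these systems.

\subsection*{The B-FD systems}
Let $\delta=0$, $a+2b+c=\frac13$ and $b_0:=b\gamma^2\ge2$. Put $s=r/\gamma$ and $a_0=1-a\gamma^2$. Then $L=1-s+a_0s^2$ and $J=1+b_0s^2$.

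First take $c=0$, so that $2b_0\le a_0\le2b_0+1$. The derivative $V'$ has the sign of
$$-1+(2a_0-4b_0)s+3b_0s^2-2a_0b_0s^3\le-1+\frac{2v+3v^2-4v^3}{b_0},\qquad v=b_0s .$$
This is negative, since $2v+3v^2-4v^3<2$ for $v\ge0$. The derivative $\Omega'$ has the sign of
$$1-\tfrac32s+(2a_0-b_0)s^2+\tfrac12b_0s^3,$$
which is positive. So $0<\Omega'<V<1$ for $r>0$.

For $c<0$ write $\Omega=\Omega_0\sqrt{1-cr^2}$, where $\Omega_0=r\sqrt L/J$ is bounded and $\Omega_0'=O(\jb r^{-2})$. Then $\Omega'$ converges uniformly as $c\to0$. Near zero, $\Omega'=1-s+O(s^2)$ uniformly in $c$. Hence \eqref{D} holds for small $|c|$.

\section{An index theorem}

Lemma \ref{complete} uses the following classical result; see \cite{CH,Du}.

\begin{teo}\label{index}
Let $f_1,\dots,f_m$ and $g_1,\dots,g_m$ be continuous on $[-\infty,\infty]$. Suppose that $\sum_jf_j(x)g_j(k)$ does not vanish on the boundary of $[-\infty,\infty]^2$. Then $\sum_jf_j(x)g_j(D)$ is a Fredholm operator on $L^2(\R)$. Up to a sign fixed by the orientation, its index is the winding number of this function along the boundary.
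\end{teo}

\end{document}
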